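\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title{Near-Optimal Tour Splitting for Unsplittable CVRP via a Tour-by-Tour Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Near-Optimal Tour Splitting for Unsplittable CVRP}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show how to turn any TSP tour $Q$, in polynomial time, into a solution of the unsplittable Capacitated Vehicle Routing Problem of cost at most $c(Q)+1.534\cdot\Opt$. Costs may be asymmetric. This gives an $(\alpha+1.534)$-approximation from any $\alpha$-approximation for TSP, improving the additive term $1.659$ of Ebert and Weismantel and the term $1.647$ of Zhao and Xiao. We also prove that Traub's Relative Greedy Algorithm already achieves $3-\sqrt2<1.586$ without modification. Both algorithms select tours with boundedly many clients and split $Q$ to serve the rest. We show that the best additive term possible for solutions of this form is exactly $3/2$.
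\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the unsplittable Capacitated Vehicle Routing Problem (CVRP) \cite{DR59} consists of clients $V$, a depot $s$, demands $d\colon V\to[0,1]$, and nonnegative costs $c$ on the ordered pairs of $V\cup\{s\}$. The costs obey the triangle inequality but need not be symmetric. We have to partition the clients into tours through the depot, each of total demand at most one, at minimum total cost $\Opt$.

Most approximation algorithms for CVRP take a TSP tour from an $\alpha$-approximation algorithm and lose an additive constant when making it feasible. For splittable demands this constant is $1$, by the tour partitioning of Haimovich and Rinnooy Kan \cite{HR85}. For unsplittable demands, Altinkemer and Gavish \cite{AG87} obtained $2$, and Blauth, Traub and Vygen \cite{BTV23} gave the first improvement for symmetric costs. Friggstad, Mousavi, Rahgoshay and Salavatipour \cite{FMRS} reached $1+\ln2+\epsilon<1.694$ by serving some clients of large demand before splitting the tour. Traub obtained the same bound with the Relative Greedy Algorithm; see \cite[Algorithm~1]{EW26}. Zhao and Xiao \cite{ZX26a} lowered the constant to $1.676$, and Ebert and Weismantel \cite{EW26} to $1.659$. A revised analysis by Zhao and Xiao gives about $1.647$, as reported in \cite{W26}. Our main result is the following.

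\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$ there is a deterministic polynomial-time algorithm that, given a CVRP instance and a TSP tour $Q$ on $V\cup\{s\}$, computes a solution of cost at most
\[c(Q)+\left(\tfrac{23}{15}+\epsilon\right)\Opt\;.\]
In particular, an $\alpha$-approximation for symmetric or asymmetric TSP yields an $(\alpha+1.534)$-approximation for CVRP with the same kind of costs.
\end{theorem}

The known analysis of the Relative Greedy averages over all tours of an optimum solution and bounds the cost by an integral. This forgets how many large clients each optimum tour contains. We bound each optimum tour separately and keep this number. If it is small, the tour offers few steps in which the greedy choice can go wrong. If it is large, the clients of the tour are cheap for tour splitting, because each large client receives a fixed discount there. Combining the two effects is already enough to beat all the constants above.

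\begin{theorem}\label{thm:greedy}
The Relative Greedy Algorithm with parameter $\delta=1/8$ computes a solution of cost at most $c(Q)+(3-\sqrt2)\,\Opt$.
\end{theorem}

We prove this in Section~\ref{sec:greedy}, using Chv\'atal's charging argument for set cover \cite{C79}. For Theorem~\ref{thm:main}, we replace the greedy phase by Berman's local search for set packing \cite{B00} (Sections~\ref{sec:local} and~\ref{sec:ratio}). Its use for CVRP, with a guarantee that depends on the set sizes, is due to Wang \cite{W26}. Wang applies it to sets of at most four clients and combines it with quota trees, which need symmetric costs. We use larger sets and no quota trees.

Finally, we determine the limit of this approach. Call a solution \emph{$m$-split along $Q$} if it consists of some tours with at most $m$ clients each, together with a partition of the remaining clients into sets that are consecutive in the order that $Q$ induces on them. Our algorithms and those of \cite{AG87,EW26,FMRS} return $m$-split solutions for a constant $m$.

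\begin{theorem}\label{thm:limit}
Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is an $m$ such that every instance has, along every TSP tour $Q$, an $m$-split solution of cost at most $c(Q)+(\frac32+\epsilon)\Opt$.
\item[(ii)] For every $m$ there is a symmetric instance in which every $m$-split solution along an optimum TSP tour $Q$ costs at least $c(Q)+(\frac32-\epsilon)\Opt$.
\end{enumerate}
\end{theorem}

Thus the constant $23/15$ is within $1/30$ of the best possible for this approach, even with unlimited running time.

We do not improve the ratio for general symmetric metrics. There, Zhao and Xiao \cite{ZX26b} construct a special tour by matroid parity, and Wang \cite{W26} uses it to obtain a $5/2$-approximation. We were not able to reach the ratio $2$ that \cite{ZX26b} achieves for splittable demands. Our improvements concern asymmetric costs and the splitting of an arbitrary given tour.

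\subsection{Preliminaries}\label{sec:prelim}

Let $n\coloneqq|V|$. For $S\subseteq V$, let $c(S)$ be the cost of a cheapest tour through $S\cup\{s\}$. By the triangle inequality, $c(S')\le c(S)$ whenever $S'\subseteq S$. Write $R_0(v)\coloneqq c(s,v)+c(v,s)$. Clients with $R_0(v)=0$ can be served individually for free, so we assume that there are none. We fix an optimum solution $\cT^*$ and identify its tours with their nonempty client sets.

Fix $\delta\in(0,\frac12)$ and put
\[\kappa\coloneqq\frac{\delta}{2(1-\delta)}\;,\qquad\text{so that}\qquad\frac1{1-\delta}=1+2\kappa\;.\]
The clients in $L\coloneqq\{v\in V: d(v)>\delta\}$ are called \emph{large}. With $x^+\coloneqq\max\{x,0\}$, the \emph{potential} of a client is
\[\sigma(v)\coloneqq\min\left\{1,\ \frac{d(v)+(d(v)-\delta)^+}{1-\delta}\right\}\cdot R_0(v)\;,\]
and $\sigma(W)\coloneqq\sum_{v\in W}\sigma(v)$. Since $\sigma(v)\le2d(v)R_0(v)$, we have $\sigma(V)\le2\,\Opt$.

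\begin{lemma}[Friggstad et al.\ \cite{FMRS}]\label{lem:itp}
Given a TSP tour $Q$ and $W\subseteq V$, one can compute in polynomial time a solution for the clients in $W$ that is $1$-split along $Q$ and costs at most $c(Q)+\sigma(W)$.
\end{lemma}

Appendix~\ref{app:itp} contains a proof. A \emph{candidate} is a nonempty set $S\subseteq L$ with $d(S)\le1$. It has fewer than $1/\delta$ clients, so all candidates and their costs can be listed in polynomial time. For a family $\cS$ of disjoint candidates, define
\[\Phi(\cS)\coloneqq\sum_{S\in\cS}c(S)+\sigma\Bigl(V\setminus\bigcup\cS\Bigr)\;.\]
We \emph{complete} $\cS$ by serving each of its sets with one tour and applying Lemma~\ref{lem:itp} to all other clients. The result is $\lfloor1/\delta\rfloor$-split along $Q$ and costs at most $c(Q)+\Phi(\cS)$. It therefore suffices to find a family with small $\Phi(\cS)$.

For $T\in\cT^*$ we use the parameters
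\[k_T\coloneqq|T\cap L|\;,\qquad p_T\coloneqq\frac{\sigma(T\cap L)}{c(T)}\;,\qquad a_T\coloneqq\frac{\sigma(T\setminus L)}{c(T)}\;.\]
The next lemma expresses the discount mentioned in the introduction.

\begin{lemma}\label{lem:capacity}
Every $T\in\cT^*$ satisfies $a_T+\frac12p_T\le1-(k_T-2)\kappa$.
\end{lemma}
\begin{proof}
Every $v\in T$ has $R_0(v)\le c(T)$. Hence
\[\frac{\sigma(v)}{c(T)}\le\frac{d(v)}{1-\delta}\quad\text{if }v\notin L\;,\qquad
\frac{\sigma(v)}{2c(T)}\le\frac{d(v)}{1-\delta}-\kappa\quad\text{if }v\in L\;.\]
Summing over $T$ and using $d(T)\le1$ gives $a_T+\frac12p_T\le1+2\kappa-k_T\kappa$. \qed
\end{proof}

\section{Relative Greedy Algorithm}\label{sec:greedy}

This section analyzes Traub's algorithm, restated as Algorithm~\ref{alg:greedy}.

\begin{algorithm}[ht]
Set $A\gets L$ and $\cS\gets\emptyset$\;
\While{some candidate $S\subseteq A$ has $c(S)\le\sigma(S)$}{
Choose a candidate $S\subseteq A$ with minimum $c(S)/\sigma(S)$\;
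Add $S$ to $\cS$ and set $A\gets A\setminus S$\;}
\textbf{Return} the completion of $\cS$\;
\caption{Relative Greedy}\label{alg:greedy}
\end{algorithm}

Let $\cS$ be the final family. For $v\in S\in\cS$ set $\phi(v)\coloneqq c(S)/\sigma(S)$, and for every other large client set $\phi(v)\coloneqq1$. The \emph{charge} of $T\in\cT^*$ is
\[\chi(T)\coloneqq\sigma(T\setminus L)+\sum_{v\in T\cap L}\phi(v)\sigma(v)\;.\]
By construction, $\Phi(\cS)=\sum_{T\in\cT^*}\chi(T)$.

\begin{lemma}\label{lem:charge}
If $T\in\cT^*$ has $k\coloneqq k_T\ge1$, then
\[\frac{\chi(T)}{c(T)}\le g(k)\coloneqq1+k\bigl(1-2^{-1/k}\bigr)-(k-2)\kappa\;.\]
\end{lemma}
\begin{proof}
Number the large clients of $T$ as $v_1,\ldots,v_k$, beginning with those that are never selected and continuing in reverse order of selection. For $j=0,\ldots,k$ let
\[x_j\coloneqq\frac{\sigma(\{v_1,\ldots,v_j\})}{c(T)}\;,\qquad y_j\coloneqq\max\{x_j,1\}\;,\qquad z_j\coloneqq\min\{x_j,1\}\;.\]
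Then $x_k=p_T$. Moreover $y_0=y_1=1$, since $\sigma(v_1)\le R_0(v_1)\le c(T)$.

We claim that $\phi(v_j)\le1/y_j$. The set $\{v_1,\ldots,v_j\}$ is a candidate of cost at most $c(T)$. If $v_j$ is selected, this candidate is contained in $A$ at the start of that iteration, so $\phi(v_j)\le\min\{1,1/x_j\}$. Otherwise it is still contained in $A$ when the loop ends. Then $x_j<1$ and $\phi(v_j)=1=1/y_j$. This proves the claim.

Since $x_j=y_j+z_j-1$ and $y_j\ge1$, the claim gives
\[\sum_{j=1}^k\frac{\phi(v_j)\sigma(v_j)}{c(T)}
\le\sum_{j=1}^k\frac{(z_j-z_{j-1})+(y_j-y_{j-1})}{y_j}
\le z_k+\sum_{j=2}^k\left(1-\frac{y_{j-1}}{y_j}\right).\]
We add the bound $a_T\le1-(k-2)\kappa-x_k/2$ from Lemma~\ref{lem:capacity} and use $z_k-x_k/2\le1-y_k/2$. This yields
\[\frac{\chi(T)}{c(T)}\le k+1-(k-2)\kappa-\left(\frac{y_1}{y_2}+\cdots+\frac{y_{k-1}}{y_k}+\frac{y_k}2\right).\]
The $k$ terms in the last parentheses have product $y_1/2=1/2$. By the inequality of arithmetic and geometric means, their sum is at least $k\,2^{-1/k}$. \qed
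\end{proof}

\begin{proof}[of Theorem~\ref{thm:greedy}]
For $\delta=1/8$ we have $\kappa=1/14$. A tour with $k_T=0$ has $\chi(T)\le\frac87c(T)$ by Lemma~\ref{lem:capacity}. For the other tours we apply Lemma~\ref{lem:charge} with
\[g(1)=\tfrac{11}7<1.572\;,\qquad g(2)=3-\sqrt2\;,\qquad g(3)<4-3\cdot0.79-\tfrac1{14}<1.56\;.\]
For $k\ge4$, the inequality $k(1-2^{-1/k})\le\ln2$ gives $g(k)\le1+\ln2-\frac17<1.56$. As $3-\sqrt2>1.585$, every tour satisfies $\chi(T)\le(3-\sqrt2)c(T)$. Summing over $\cT^*$ gives $\Phi(\cS)\le(3-\sqrt2)\Opt$. \qed
\end{proof}

\section{Local Search Algorithm}\label{sec:local}

The worst case above is a tour with two large clients. Local search handles such tours better, which allows a smaller $\delta$. Define the \emph{saving} of a set $S$ as $w(S)\coloneqq\sigma(S)-c(S)$. Then
\begin{equation}\label{eq:saving}
\Phi(\cS)=\sigma(V)-\sum_{S\in\cS}w(S)\;,
\end{equation}
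so minimizing $\Phi$ is a weighted set packing problem. We may assume $\sigma(V)>0$, as otherwise $\Phi(\emptyset)=0$.

Let $\mu\coloneqq\epsilon\,\sigma(V)/(2n)$. For a candidate $S$, let $q(S)$ be the number $2w(S)^+/(|S|+1)$ rounded down to a multiple of $\mu$. Call $S$ \emph{useful} if $q(S)>0$. Given the current family $\cS$, let $N(\cC)$ denote the members of $\cS$ that intersect some set of a family $\cC$, and write $N(U)\coloneqq N(\{U\})$.

\begin{algorithm}[ht]
Set $\cS\gets\emptyset$\;
\While{some family $\cC$ of at most $1/\delta$ disjoint useful candidates has $\sum_{U\in\cC}q(U)^2>\sum_{S\in N(\cC)}q(S)^2$}{
Set $\cS\gets(\cS\setminus N(\cC))\cup\cC$\;}
\textbf{Return} the completion of $\cS$\;
\caption{Local Search}\label{alg:local}
\end{algorithm}

The following is Berman's analysis \cite{B00}, in the form that Wang \cite{W26} states for sets of size at most four. We include the proof for arbitrary sizes.

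\begin{lemma}\label{lem:local}
For fixed $\delta$ and $\epsilon$, Algorithm~\ref{alg:local} runs in polynomial time. For every family $\cO$ of disjoint candidates, its final family $\cS$ satisfies
\[\sum_{S\in\cS}w(S)\ge\sum_{U\in\cO}\frac{2w(U)^+}{|U|+1}-\epsilon\cdot\Opt\;.\]
\end{lemma}
\begin{proof}
The sets in $\cS$ are always disjoint, so $\sum_{S\in\cS}q(S)\le\sigma(V)$. The integer $\sum_{S\in\cS}(q(S)/\mu)^2$ is thus at most $(2n/\epsilon)^2$, and it increases in every iteration. Each iteration examines polynomially many families $\cC$. This proves the running time.

Let $\cO'$ consist of the useful sets in $\cO$. At termination, $N(U)\ne\emptyset$ for every $U\in\cO'$. Let $b(U)\coloneqq\sum_{S\in N(U)}q(S)$, and assign $U$ to a member of $N(U)$ of maximum $q$-value. Fix $S\in\cS$ and let $\cC$ be the family assigned to it. Its sets are disjoint and meet $S$, so $|\cC|\le|S|\le1/\delta$. The termination condition gives
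\[\sum_{U\in\cC}q(U)^2\le q(S)^2+\sum_{U\in\cC}\ \sum_{S'\in N(U)\setminus\{S\}}q(S')^2
\le q(S)^2+q(S)\sum_{U\in\cC}\bigl(b(U)-q(S)\bigr)\;.\]
Inserting $q(U)^2\ge2q(S)q(U)-q(S)^2$ and dividing by $q(S)$, we obtain
\[\sum_{U\in\cC}\bigl(2q(U)-b(U)\bigr)\le q(S)\;.\]
Now sum over $S\in\cS$. Each $S$ meets at most $|S|$ members of $\cO'$, so
\[2\sum_{U\in\cO'}q(U)\le\sum_{S\in\cS}q(S)+\sum_{U\in\cO'}b(U)\le\sum_{S\in\cS}(|S|+1)\,q(S)\le2\sum_{S\in\cS}w(S)\;.\]
Finally, $\cO$ has at most $n$ members. The total rounding loss on $\cO$ is therefore at most $n\mu=\epsilon\,\sigma(V)/2\le\epsilon\cdot\Opt$. \qed
\end{proof}

\section{Deriving the Approximation Ratio}\label{sec:ratio}

We now compare the local optimum with the sets of large clients on the optimum tours.

\begin{proof}[of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:local} with $\delta=1/16$, so that $\kappa=1/30$. Let $\cO$ consist of the nonempty sets $T\cap L$ for $T\in\cT^*$. These are disjoint candidates with $w(T\cap L)\ge(p_T-1)c(T)$. By \eqref{eq:saving} and Lemma~\ref{lem:local},
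\[\Phi(\cS)\le\sum_{T\in\cT^*}h_T\,c(T)+\epsilon\cdot\Opt\;,\qquad
h_T\coloneqq a_T+p_T-\frac{2}{k_T+1}(p_T-1)^+\;.\]
It remains to show $h_T\le23/15$ for every $T$. Write $k\coloneqq k_T$, $p\coloneqq p_T$ and $\beta\coloneqq1-(k-2)\kappa$. Lemma~\ref{lem:capacity} gives $p\le2\beta$ and
\begin{equation}\label{eq:h}
h_T\le\beta+\frac p2-\frac2{k+1}(p-1)^+\;.
\end{equation}

If $k=0$, then $p=0$ and $h_T\le16/15$.

If $1\le k\le3$, then $2/(k+1)\ge1/2$, so the right-hand side of \eqref{eq:h} is largest at $p=1$. Hence $h_T\le\beta+\frac12\le\frac32+\kappa=\frac{23}{15}$.

If $k\ge4$, the right-hand side of \eqref{eq:h} increases with $p$, and we may set $p=2\beta$. Since $2\beta-1=(17-k)/15$, we obtain
\[h_T\le1+\frac{k-1}{k+1}\cdot\frac{(17-k)^+}{15}\le1+\frac8{15}\;.\]
The last step follows from $8(k+1)-(k-1)(17-k)=(k-5)^2\ge0$.

This proves the cost bound. Concatenating and short-cutting the tours of $\cT^*$ gives a TSP tour of cost at most $\Opt$. An $\alpha$-approximate tour thus has $c(Q)\le\alpha\cdot\Opt$, and $\epsilon=1/1500$ yields the stated ratio. \qed
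\end{proof}

\section{The Limit of Tour Splitting}\label{sec:limit}

With an optimum set packing, the calculation of the previous section leads to $3/2$. The matching lower bound comes from tours that combine one client of demand just above $1/2$ with many tiny clients.

\begin{proof}[of Theorem~\ref{thm:limit}]
For (i), choose $\delta$ with $\kappa\le\epsilon$ and let $m\coloneqq\lfloor1/\delta\rfloor$. Let $\cS$ consist of the sets $T\cap L$ with $T\in\cT^*$ and $p_T>1$. Then
\[\Phi(\cS)\le\sum_{T\in\cT^*}\bigl(a_T+\min\{p_T,1\}\bigr)c(T)\;.\]
If $k_T\ge1$, the coefficient of $c(T)$ is at most $a_T+\frac12p_T+\frac12\le\frac32+\kappa$ by Lemma~\ref{lem:capacity}. If $k_T=0$, it is at most $1+2\kappa\le\frac32+\kappa$. The completion of $\cS$ is the required solution.

For (ii), let $M>m$ be an integer. Take two points at distance $1/2$ from the depot and at distance $1/M$ from each other. At the first, place $M$ \emph{heavy} clients of demand $(M+1)/(2M+1)$. At the second, place $M^2$ \emph{light} clients of demand $1/(2M+1)$. One heavy and $M$ light clients fit into a tour, so $\Opt\le M+1$. Every optimum TSP tour $Q$ visits all clients at one point and then all clients at the other, and $c(Q)\le2$.

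Consider an $m$-split solution along $Q$. The heavy clients lie on $M$ different tours. Among the consecutive sets, at most one contains both heavy and light clients, and it has at most $M$ light clients. Every other tour with a heavy client has at most $m$ light clients. At least $M^2-(m+1)M$ light clients must therefore be served by further tours, each holding at most $2M+1$ of them. Every tour costs at least $1$, so the cost $C$ of the solution satisfies
\[\frac{C-c(Q)}{\Opt}\ge\frac1{M+1}\left(M+\frac{M^2-(m+1)M}{2M+1}-2\right).\]
The right-hand side tends to $3/2$ as $M\to\infty$. \qed
\end{proof}

\begin{remark}
We leave open whether the additive term $3/2+\epsilon$ can be achieved in polynomial time for asymmetric costs. Our bound is attained at $k_T=1$, which asks for a smaller $\delta$, and at $k_T=5$, which asks for a larger one.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AG87} Altinkemer, K., Gavish, B.: Heuristics for unequal weight delivery problems with a fixed error guarantee. Operations Research Letters 6, 149--158 (1987)
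\bibitem{B00} Berman, P.: A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. Nordic Journal of Computing 7, 178--184 (2000)
\bibitem{BTV23} Blauth, J., Traub, V., Vygen, J.: Improving the approximation ratio for capacitated vehicle routing. Mathematical Programming 197, 451--497 (2023)
\bibitem{C79} Chv\'atal, V.: A greedy heuristic for the set-covering problem. Mathematics of Operations Research 4, 233--235 (1979)
\bibitem{DR59} Dantzig, G.B., Ramser, J.H.: The truck dispatching problem. Management Science 6, 80--91 (1959)
\bibitem{EW26} Ebert, D., Weismantel, L.: Improved approximation for unsplittable CVRP via a greedy approach. arXiv preprint (September 2026)
\bibitem{FMRS} Friggstad, Z., Mousavi, R., Rahgoshay, M., Salavatipour, M.R.: Improved approximations for CVRP with unsplittable demands. arXiv:2111.08138 (2021)
\bibitem{HR85} Haimovich, M., Rinnooy Kan, A.H.G.: Bounds and heuristics for capacitated routing problems. Mathematics of Operations Research 10, 527--542 (1985)
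\bibitem{W26} Wang, Z.: Improved approximation for unsplittable capacitated vehicle routing using quota trees. arXiv:2610.28501 (2026)
\bibitem{ZX26a} Zhao, J., Xiao, M.: Approximating unsplittable capacitated vehicle routing: analysis via factor-revealing LPs. arXiv:2601.21660 (2026)
\bibitem{ZX26b} Zhao, J., Xiao, M.: Tight approximations for fixed-order vehicle routing with stochastic demands. arXiv:2610.16802 (2026)
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:itp}}\label{app:itp}

\begin{proof}
Serve each client of $W$ with demand above $1/2$ alone, at cost $R_0(v)=\sigma(v)$. Short-cut $Q$ to the other clients of $W$. In this order, represent them by consecutive half-open intervals of lengths $d(v)$ on the real line. Draw $\tau\in[0,1-\delta)$ uniformly and mark the points of $\tau+(1-\delta)\mathbb Z$. As $d(v)\le\frac12<1-\delta$, each interval contains at most one mark.

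Follow the tour, and suppose that the interval of $v$ contains a mark.
\begin{itemize}
\item If the interval ends at most $\delta$ after the mark, serve $v$ and then insert a round trip from $v$ to the depot.
\item Otherwise, insert one such round trip before serving $v$ and another one afterwards, so that $v$ is served alone.
\end{itemize}
Cut the resulting walk at its depot visits. Each piece either serves a single client, or serves clients whose intervals lie between a mark and the point $\delta$ beyond the next mark. In both cases its load is at most $1$.

The interval of $v$ contains a mark with probability $d(v)/(1-\delta)$, and the second case occurs with probability $(d(v)-\delta)^+/(1-\delta)$. The round trips at $v$ thus have expected cost $\sigma(v)$. Hence some partition into consecutive sets, together with the clients served alone at the start, costs at most $c(Q)+\sigma(W)$. A cheapest feasible partition into consecutive sets can be found by dynamic programming. \qed
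\end{proof}

\end{document}
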